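\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\ddbar}{\partial\bar\partial}
\newcommand{\xcal}{\mathcal X}
\newcommand{\hcal}{\mathcal H}
\newcommand{\ocal}{\mathcal O}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diag}{diag}

\title[Bergman embeddings of degenerating families]
{A short proof of the convergence of Bergman embeddings of degenerating
K\"ahler--Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
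J.~Sun proved that when K\"ahler--Einstein manifolds of negative curvature
degenerate to a variety with double crossings, a subsequence of their Bergman
embeddings converges to that of the limit with ruled bubbles attached. We give
a short proof, in which all estimates for the degenerating metrics come from
the maximum principle. We also show that no subsequence is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X,\omega)$ be a K\"ahler manifold of dimension $n$. The volume form
$\omega^n$ defines a Hermitian metric on $kK_X$, and the holomorphic sections
with $\int_X|s|^2\omega^n<\infty$ form the \emph{Bergman space} of $kK_X$. A
projective embedding given by an orthonormal basis $\{s_\nu\}$ is a
\emph{Bergman embedding}, and $\sum|s_\nu|^2$ is the \emph{Bergman kernel}.
These embeddings turn limits of metrics into limits of projective varieties.
For non-collapsing sequences this is the theory of Donaldson and S.~Sun
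\cite{DS}. Collapsing sequences were studied by J.~Sun, first for Riemann
surfaces \cite{SunCurves} and then in higher dimensions \cite{Sun,SunII}. This
article gives a short proof of the main theorem of \cite{Sun}.

The setting is a proper holomorphic family $\xcal\to B$ over the unit disk,
with $n$-dimensional fibers $X_t$, such that
\begin{itemize}
\item $\xcal$ is smooth, and $X_t$ is smooth exactly when $t\ne0$;
\item $X_0$ is a reduced normal crossing divisor with smooth components
$X_{0,1},\dots,X_{0,m}$, no three of which meet;
\item $L=K_\xcal$ is ample on $X_0$.
\end{itemize}
Let $D$ be the singular locus of $X_0$, with connected components $D_\alpha$,
$\alpha\in\Lambda$. Put $D^i=D\cap X_{0,i}$ and $X_0'=X_0\setminus D$.
Division by $dt$ identifies $L$ with the canonical bundle on $X_0'$ and on the
smooth fibers. For small $t\neq0$, let $\omega_t$ be the Aubin--Yau metric on
$X_t$, with $\Ric(\omega_t)=-\omega_t$ \cite{Aubin,Yau}. Let $\omega_0$ be the
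complete solution of the same equation on $X_0'$, the Cheng--Yau metric.

\begin{theorem}[Tian \cite{Tian}]\label{thm-tian}
As $t\to0$, $(X_t,\omega_t)$ converges to $(X_0',\omega_0)$ in the sense of
Cheeger--Gromov.
\end{theorem}

Leung--Lu \cite{LL} and Ruan \cite{Ruan} extended this to all simple normal
crossing central fibers, and Zhang \cite{Zhang} studied the part of $X_t$ that
collapses.

Let $\hcal_{t,k}$, $\hcal_{0,k}$ and $\hcal_{0,i,k}$ be the Bergman spaces of
$kL$ on $X_t$, on $X_0'$ and on $X_{0,i}\setminus D^i$. Thus
$\hcal_{0,k}=\bigoplus_i\hcal_{0,i,k}$. For large $k$ we will see that
$\hcal_{0,i,k}=H^0(X_{0,i},kL-D^i)$, and that $N_k=\dim\hcal_{t,k}$ is the sum
of $n_k=\dim\hcal_{0,k}$ and the numbers $d_{\alpha,k}=\dim H^0(D_\alpha,kL)$.
We write
\[
\C^{N_k}=\C^{n_k}\oplus\bigoplus_{\alpha\in\Lambda}\C^{d_{\alpha,k}}
\]
and regard $\CP^{n_k-1}$ and the $\CP^{d_{\alpha,k}-1}$ as linear subspaces of
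$\CP^{N_k-1}$. Orthonormal bases of the spaces $\hcal_{0,i,k}$ define an
embedding
\[
\Phi_{0,k}:\textstyle\bigsqcup_iX_{0,i}\to\CP^{n_k-1}.
\]
If $D_\alpha\subset X_{0,i}\cap X_{0,j}$ with $i<j$, then $\Phi_{\alpha,1}$ and
$\Phi_{\alpha,2}$ denote its restrictions to the copies of $D_\alpha$ in
$X_{0,i}$ and in $X_{0,j}$.

\begin{theorem}[{\cite[Theorem 1.2]{Sun}}]\label{thm-main}
Let $k$ be large, and fix any orthonormal bases of the spaces $\hcal_{0,i,k}$.
Every sequence in $B\setminus\{0\}$ tending to $0$ has a subsequence $\{t_u\}$
with the following property. There are bases of the spaces $H^0(D_\alpha,kL)$,
with Kodaira embeddings $\Psi_{\alpha,k}:D_\alpha\to\CP^{d_{\alpha,k}-1}$, and
orthonormal bases of $\hcal_{t_u,k}$, with Bergman embeddings $\Phi_{t_u,k}$,
such that $\Phi_{t_u,k}(X_{t_u})$ converges to
\[
Y=Y_0\cup\bigcup_{\alpha\in\Lambda}(Y_{\alpha,1}\cup Y_{\alpha,2})
\subset\CP^{N_k-1}.
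\]
Here $Y_0$ is the image of $\Phi_{0,k}$, and $Y_{\alpha,\nu}$ is the union of
the lines joining $\Phi_{\alpha,\nu}(p)$ to $\Psi_{\alpha,k}(p)$ for
$p\in D_\alpha$. The irreducible components of $Y$ are those of $Y_0$ and the
$2|\Lambda|$ bubbles $Y_{\alpha,\nu}$.
\end{theorem}

\begin{remark}\label{rem}
The convergence holds both in the Hausdorff distance and as cycles, with all
multiplicities equal to one. As in \cite{Sun}, the two bubbles over $D_\alpha$
are the projective completions of its normal bundles in $X_{0,i}$ and
$X_{0,j}$. The count of $2|\Lambda|+1$ components in \cite{Sun} treats
$Y_0\cong\bigsqcup_iX_{0,i}$ as a single piece.
\end{remark}

The method gives two further results. The first removes the subsequence, a
problem left open in \cite[Remark 1.3]{Sun}. The second recovers
\cite[Theorem 1.4]{Sun} and adds a lower bound for the minimum. Note that
$K_{D_\alpha}\cong L|_{D_\alpha}$ is ample, so $D_\alpha$ has its own
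Aubin--Yau metric $\omega_\alpha$. We put $\ell=-\log|t|^2$, and write
$P\asymp Q$ if $C^{-1}Q\le P\le CQ$ with $C$ independent of $t$.

\begin{theorem}\label{thm-2}
Let $k$ be large.
\begin{enumerate}
\item Take $\Psi_{\alpha,k}$ to be a Bergman embedding of
$(D_\alpha,\omega_\alpha)$. Then the spaces $\hcal_{t,k}$ have orthonormal
bases for which $\Phi_{t,k}(X_t)\to Y$ as $t\to0$.
\item For small $t\ne0$, the Bergman kernel $\rho_{t,k}$ of $\hcal_{t,k}$
satisfies
\[
\max\rho_{t,k}\asymp\ell,\qquad
\min\rho_{t,k}\asymp\ell^{1-2k}(\log\ell)^{2k}.
\]
\end{enumerate}
\end{theorem}

Let us compare the proofs. From \cite{Sun} we keep the plan of forming an
almost orthonormal basis out of ``outer'' and ``inner'' sections. There the
sections are built with Finski's extension theorem, and the inner ones are cut
off and corrected by H\"ormander's estimate. Their norms are found from Zhang's
smooth compactness theorem for the collapsing part, and the embedding is then
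examined on several regions that depend on $t$. The sequel \cite{SunII}
follows the same lines and also allows three or more components to meet, a
case not treated here.

These steps can be omitted. We extend a suitable basis of $H^0(X_0,kL)$ to
$\xcal$ in an arbitrary way, and multiply the members that do not vanish on $D$
by $\epsilon=\ell^{1/2-k}$. The Gram matrix then stays in a compact set of
positive matrices, and this replaces the compactness theorem for the metrics.
In coordinates with $t=z_0z_1$, the embedding near a point of $D$ is modeled on
$[z_1:z_0:\epsilon]$. This point moves on a conic, and the two bubbles appear
because the conic degenerates to a pair of lines.

The ingredients have earlier sources. Masur \cite{Masur} estimated the Gram
matrix of such a holomorphic frame for quadratic differentials on degenerating
curves. The volume estimates in Proposition~\ref{prop-vol} are known from
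\cite{Tian,Ruan}; see also \cite[Proposition 3.1]{Zhang}. We prove them here,
using Ruan's version of the Carlson--Griffiths volume form \cite{CG} and a
standard barrier argument of the kind used in \cite{CY}. Thus even
Theorem~\ref{thm-tian} is not needed. We quote only the existence of the
K\"ahler--Einstein metrics, the Poincar\'e growth of $\omega_0$, and basic
facts on ample bundles and base change.

Section~\ref{sec-2} estimates the volume forms and Section~\ref{sec-3} the
Gram matrix. Section~\ref{sec-4} proves Theorem~\ref{thm-main} and then,
separately, Theorem~\ref{thm-2}.

\section{Setting-up}\label{sec-2}

We shrink $B$ whenever convenient. Constants may depend on $k$, but not on
$t$. Since ampleness is an open condition, there is a smooth volume form $V$
on $\xcal$ for which $\omega=\ii\ddbar\log V$ is a K\"ahler form. Let $h$ be
the metric that $V$ induces on $kL$, and let $V_t=V/(\ii dt\wedge d\bar t)$ be
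the induced volume form on $X_t\setminus D$. Then
$\ii\ddbar\log V_t=\omega|_{X_t}$, and the inner product of $\hcal_{t,k}$,
including for $t=0$, is
\begin{equation}\label{e-inner}
\langle f,f'\rangle_t=\int_{X_t\setminus D}(f,f')_h\,\mu_t,
\qquad \mu_t=\Big(\frac{V_t}{\omega_t^n}\Big)^{k-1}V_t .
\end{equation}
On $\xcal\setminus D$ put
$\tau=\max\{1,-\log\operatorname{dist}_\omega(\cdot,D)^2\}$.

A \emph{patch} is a coordinate polydisc $U$ of radius less than $1/2$,
centered at a point of some $D_\alpha\subset X_{0,i}\cap X_{0,j}$, $i<j$, in
which
\[
t=z_0z_1,\qquad X_{0,i}=\{z_0=0\},\qquad X_{0,j}=\{z_1=0\}.
\]
We require the coordinates to extend past $\overline U$, and we cover $D$ by
finitely many patches. Write $z'=(z_2,\dots,z_n)$, $d\lambda$ for Lebesgue
measure in $z'$, and $\sigma_\nu=-\log|z_\nu|^2$ for $\nu=0,1$. In a patch
$dt\wedge dz_1=z_1\,dz_0\wedge dz_1$, so where $z_1\neq0$ we have
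\begin{equation}\label{e-patch}
V_t\asymp\frac{\ii dz_1\wedge d\bar z_1}{|z_1|^2}\wedge d\lambda,
\qquad \tau=\min(\sigma_0,\sigma_1)+O(1).
\end{equation}

\subsection{The Cheng--Yau metric}
By adjunction, $K_{X_{0,i}}+D^i=L|_{X_{0,i}}$ is ample. Hence
$X_{0,i}\setminus D^i$ has a unique complete K\"ahler metric with
$\Ric(\omega_0)=-\omega_0$, and in a patch
\[
\omega_0\asymp\frac{\ii dz_1\wedge d\bar z_1}{|z_1|^2\sigma_1^2}
+\sum_{\nu\ge2}\ii dz_\nu\wedge d\bar z_\nu ;
\]
see \cite{Kob}. In particular, on $X_0'$,
\begin{equation}\label{e-cy}
\omega\le C\omega_0,\qquad \omega_0^n\asymp\tau^{-2}V_0 .
\end{equation}
So on $\{z_0=0\}$ the density of $\mu_0$ is comparable to
$\sigma_1^{2k-2}|z_1|^{-2}$. If a holomorphic function $f$ on $\{z_1\ne0\}$ is
square integrable for $\mu_0$, then $f/z_1$ is square integrable for Lebesgue
measure, and therefore extends holomorphically. Conversely, every holomorphic
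multiple of $z_1$ is locally square integrable for $\mu_0$. Hence
$\hcal_{0,i,k}=H^0(X_{0,i},kL-D^i)$ and
\begin{equation}\label{e-ker}
\hcal_{0,k}=\ker\big(H^0(X_0,kL)\to H^0(D,kL)\big).
\end{equation}

\subsection{Estimates on the smooth fibers}
We use the maximum principle in the following form.

\begin{lemma}\label{lem-max}
Let $t\ne0$ and let $Z\subset X_t$ be compact. Let $\Omega$ be a smooth volume
form and $b\ge0$ a smooth function near $Z$, and put
\[
w=\log(\omega_t^n/\Omega),\qquad \eta_\pm=\ii\ddbar(\log\Omega\pm b).
\]
Suppose that $\eta_\pm>0$ and $|\log(\eta_\pm^n/\Omega)|\le\gamma$ on $Z$, and
that $|w|\le b$ on $\partial Z$. Then $|w|\le\gamma+b$ on $Z$.
\end{lemma}

\begin{proof}
The Einstein equation gives $\omega_t-\eta_\pm=\ii\ddbar(w\mp b)$. If the
maximum of $w-b$ is attained on $\partial Z$, it is at most $0$. At an
interior maximum we have $\omega_t\le\eta_+$, so $w-b\le w\le\gamma$ there. In
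the same way the minimum of $w+b$ is at least $-\gamma$.
\end{proof}

\begin{proposition}\label{prop-vol}
\leavevmode
\begin{enumerate}
\item[(a)] $\omega_t^n\asymp\tau^{-2}V_t$ for all small $t$.
\item[(b)] The function on $\xcal\setminus D$ that equals $\omega_t^n/V_t$ on
each fiber is continuous at every point of $X_0'$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By \eqref{e-cy} we may assume $t\ne0$. Let $S_i$ be a defining section of
$X_{0,i}$, and put $a_i=M-\log\|S_i\|^2$ for a smooth norm and a constant $M$.
The forms $\ii\ddbar a_i$ on $\xcal\setminus X_0$ are bounded and do not depend
on $M$. Take $\Omega=\ell^2\prod_ia_i^{-2}\,V_t$. If $M$ is large, then
$a_i\ge1$ and on $X_t$
\begin{align*}
\eta:=\ii\ddbar\log\Omega
&=\omega-2\sum_i\frac{\ii\ddbar a_i}{a_i}
 +2\sum_i\frac{\ii\partial a_i\wedge\bar\partial a_i}{a_i^2}\\
&\asymp\omega+\sum_i\frac{\ii\partial a_i\wedge\bar\partial a_i}{a_i^2}.
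\end{align*}
If $z$ is a local equation of $X_{0,i}$, then $a_i+\log|z|^2$ is smooth. So in
the last expression we may replace $\partial a_i$ by $-dz/z$, the difference
being absorbed by $\omega$. For the same reason we may drop the components
that do not pass nearby.

Near a point of $X_0'$ there is one component, and we can take $z=t$, which is
constant on $X_t$. There $\eta\asymp\omega$ and $\Omega\asymp V_t$. In a patch,
on $X_t$ we have $dz_0/z_0=-dz_1/z_1$ and $\sigma_0+\sigma_1=\ell$. Since also
$|z_\nu|^2\le\sigma_\nu^{-2}$, we get
\[
\eta\asymp\Big(\frac1{\sigma_0^2}+\frac1{\sigma_1^2}\Big)
\frac{\ii dz_1\wedge d\bar z_1}{|z_1|^2}
+\sum_{\nu\ge2}\ii dz_\nu\wedge d\bar z_\nu,
\qquad
\Omega\asymp\Big(\frac1{\sigma_0}+\frac1{\sigma_1}\Big)^2V_t .
\]
In both cases $\eta^n\asymp\tau^{-2}V_t\asymp\Omega$. Now apply
Lemma~\ref{lem-max} with $Z=X_t$ and $b=0$.

(b) Using \eqref{e-cy} and a partition of unity, extend $\log(\omega_0^n/V_0)$
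to a smooth function $v$ on $\xcal\setminus D$ with $v=-2\log\tau+O(1)$. For
small $\delta>0$ take
\[
\Omega=e^vV_t,\qquad b=\delta(\sup v-v),\qquad Z=X_t\cap\{\tau\le R\}.
\]
By (a), $w$ is bounded uniformly in $t$, so we can fix $R=R(\delta)$ such that
$|w|\le b$ wherever $\tau\ge R$. The forms $\eta_\pm$ are the restrictions to
$X_t$ of $\omega+(1\mp\delta)\ii\ddbar v$. The restrictions to $X_0'$ are
$\omega_0\mp\delta(\omega_0-\omega)$, which by \eqref{e-cy} lie between
$(1-C\delta)\omega_0$ and $(1+C\delta)\omega_0$. The set
$X_0\cap\{\tau\le R\}$ is compact and $t$ is a submersion along it. By
continuity, Lemma~\ref{lem-max} therefore applies for $|t|<t(\delta)$ with
$\gamma=C'\delta$, where $C'$ is independent of $\delta$. It gives
\[
|w|\le\delta(C'+\sup v-v)\quad\text{on }X_t .
\]
As $\delta$ is arbitrary, $w\to0$ uniformly away from $D$ as $t\to0$.
\end{proof}

\section{Construction of almost orthonormal bases}\label{sec-3}

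\subsection{Outer and inner sections}
By Serre's theorems, the following hold for all large $k$: the group
$H^1(X_0,kL)$ vanishes, the restriction $H^0(X_0,kL)\to H^0(D,kL)$ is onto,
$kL$ is very ample on $X_0$, and $kL-D^i$ is very ample on each $X_{0,i}$. Fix
such a $k\ge2$. Since $H^1(X_0,kL)=0$, Grauert's base change theorem
\cite[Chapter III]{BS} shows that, after shrinking $B$, every section of $kL$
on $X_0$ extends to $\xcal$, and the extensions of a basis restrict to a basis
of $H^0(X_t,kL)$ for small $t$. They embed $X_t$, because they embed $X_0$.

We can therefore choose, in any way, the following sections of $kL$ on $\xcal$:
\begin{itemize}
\item \emph{outer sections} $s=(s_1,\dots,s_{n_k})$ that extend the given
orthonormal basis of $\hcal_{0,k}=\bigoplus_i\hcal_{0,i,k}$;
\item for each $\alpha$, \emph{inner sections}
$e_\alpha=(e_{\alpha,1},\dots,e_{\alpha,d_{\alpha,k}})$ that restrict to a
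basis of $H^0(D_\alpha,kL)$ and vanish on $D\setminus D_\alpha$.
\end{itemize}
By \eqref{e-ker} they restrict to a basis on $X_0$, and hence on $X_t$. Put
\[
e=(e_\alpha)_{\alpha\in\Lambda},\qquad \epsilon=\ell^{1/2-k}.
\]

\subsection{The Gram matrix}

\begin{proposition}\label{prop-gram}
Let $G_{\alpha,t}$ be the Gram matrix of $\epsilon e_\alpha$ in $\hcal_{t,k}$.
Then $G_{\alpha,t}\asymp I$, and as $t\to0$ the Gram matrix of the basis
$(s,\epsilon e)$ is
\[
\diag\big(I,(G_{\alpha,t})_{\alpha\in\Lambda}\big)+o(1).
\]
\end{proposition}

\begin{proof}
In a patch, $X_t$ is the union of the two halves $\{|z_0|\le|z_1|\}$ and
$\{|z_1|\le|z_0|\}$. By symmetry we consider the first. Put $\sigma=\sigma_1$
and $\theta=\arg z_1$. Then $\sigma$ runs from a positive constant to $\ell/2$
(to $\infty$ if $t=0$), and $|z_0|\le|z_1|=\exp(-\sigma/2)$. By
\eqref{e-inner}, \eqref{e-patch} and Proposition~\ref{prop-vol}(a),
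\begin{equation}\label{e-mu}
\mu_t\asymp\sigma^{2k-2}\,d\sigma\,d\theta\,d\lambda,
\qquad \tau=\sigma+O(1).
\end{equation}

Let $f,f'$ be sections of $kL$ on $\xcal$ such that on each component of $D$
at least one of them vanishes. Then $|(f,f')_h|\le C\exp(-\sigma/2)$. By
\eqref{e-mu}, the contribution of $\{\tau\ge R\}$ to the integral
\eqref{e-inner} tends to $0$ as $R\to\infty$, uniformly in $t$. Away from $D$
the integrand converges uniformly, by Proposition~\ref{prop-vol}(b). Hence
$\langle f,f'\rangle_t$ tends to the finite limit $\int_{X_0'}(f,f')_h\,\mu_0$.
This applies to any two of our sections that do not belong to the same
$e_\alpha$. So the Gram matrix of $s$ tends to $I$, and the off-diagonal blocks
are $O(\epsilon)$.

Now let $f=\sum_\nu c_\nu e_{\alpha,\nu}$ with $\sum|c_\nu|^2=1$. Uniformly in
$c$,
\[
|f|_h^2(z)=|f|_h^2(0,0,z')+O(\exp(-\sigma/2)).
\]
The error term, and the part of $X_t$ outside the patches, contribute $O(1)$
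to $\langle f,f\rangle_t$. By \eqref{e-mu}, the main term contributes on a
patch $U$ an amount comparable to
$\ell^{2k-1}\int_{U\cap D}|f|_h^2\,d\lambda$. The sum of these integrals over
the patches is a positive definite Hermitian form in $c$, independent of $t$.
Therefore $\langle f,f\rangle_t\asymp\ell^{2k-1}=\epsilon^{-2}$, that is,
$G_{\alpha,t}\asymp I$.
\end{proof}

\section{Bergman embeddings}\label{sec-4}

Let $F_t=[s:\epsilon e]:X_t\to\CP^{N_k-1}$. Define $Y$ as in
Theorem~\ref{thm-main}, with $\Psi_{\alpha,k}$ given by the basis
$e_\alpha|_{D_\alpha}$.

\begin{proposition}\label{prop-limit}
As $t\to0$, $F_t(X_t)\to Y$ in the Hausdorff distance.
\end{proposition}

\begin{proof}
By compactness it suffices to prove two statements. First, if $q\in X_t$ tends
to $p\in X_0$ along a sequence, then every limit point of $F_t(q)$ lies in
$Y$. Second, every point of a dense subset of $Y$ equals
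$\lim_{t\to0}F_t(q_t)$ for some $q_t\in X_t$.

If $p\in X_0'$, then $s(p)\ne0$, so $F_t(q)\to[s(p):0]=\Phi_{0,k}(p)$. Each
such $p$ is a limit of points $q_t\in X_t$, and the points $\Phi_{0,k}(p)$ are
dense in $Y_0$.

If $p\in D_\alpha$, take a patch centered at $p$ and trivialize $L$ on it.
Regard $s$ and $e$ as maps to $\C^{N_k}$, with values in $\C^{n_k}$ and in
$\bigoplus_\beta\C^{d_{\beta,k}}$ respectively. As $s$ vanishes on
$\{z_0=z_1=0\}$, we have $s=z_1A_1+z_0A_2$ with $A_1,A_2$ holomorphic. Thus
\begin{equation}\label{e-F}
F_t=[\,z_1A_1+z_0A_2+\epsilon e\,].
\end{equation}
On $X_{0,i}=\{z_0=0\}$, the map $A_1=s/z_1$ represents the chosen basis of
$H^0(X_{0,i},kL-D^i)$, and likewise for $A_2$ on $X_{0,j}$. So the vectors
$A_1(p)$, $A_2(p)$, $e(p)$ are nonzero and represent $\Phi_{\alpha,1}(p)$,
$\Phi_{\alpha,2}(p)$, $\Psi_{\alpha,k}(p)$. They involve disjoint sets of
coordinates, so they are linearly independent. Consequently, if $q\to p$ and
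$[z_1:z_0:\epsilon]\to[\xi_1:\xi_2:\xi_3]$ in $\CP^2$, as we may assume after
passing to a subsequence, then
\[
F_t(q)\to[\,\xi_1A_1(p)+\xi_2A_2(p)+\xi_3e(p)\,].
\]
Now $z_1z_0=(t/\epsilon^2)\,\epsilon^2$, and
$t/\epsilon^2=t\,\ell^{2k-1}\to0$. Hence $\xi_1\xi_2=0$, and the limit lies in
$Y_{\alpha,1}\cup Y_{\alpha,2}$.

Conversely, for $c\in\C\setminus\{0\}$ let $q_t\in X_t$ be the point with
$z_1=c\epsilon$, $z_0=t/(c\epsilon)$ and $z'=0$. Then $q_t\to p$ and
$F_t(q_t)\to[cA_1(p)+e(p)]$. As $c$ and $p$ vary, these limits are dense in
$Y_{\alpha,1}$. Exchanging $z_0$ and $z_1$ gives $Y_{\alpha,2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Proposition~\ref{prop-gram}, along a subsequence each $G_{\alpha,t_u}$
converges to a positive definite matrix. After a constant linear change of
each $e_\alpha$, the limits are identity matrices, and the Gram matrix of
$(s,\epsilon e)$ tends to $I$. The Gram--Schmidt process then gives
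orthonormal bases with $\Phi_{t_u,k}=T_u\circ F_{t_u}$, for matrices
$T_u\to I$. By Proposition~\ref{prop-limit}, $\Phi_{t_u,k}(X_{t_u})\to Y$.

It remains to identify the components. Let $N_{\alpha,1}$ and $N_{\alpha,2}$
be the normal bundles of $D_\alpha$ in $X_{0,i}$ and $X_{0,j}$. By definition,
$Y_{\alpha,\nu}$ is the image of the bundle of lines in
\[
\Phi_{\alpha,\nu}^*\ocal(-1)\oplus\Psi_{\alpha,k}^*\ocal(-1)
=(N_{\alpha,\nu}\oplus\ocal)\otimes\ocal(-kL)|_{D_\alpha}.
\]
This $\CP^1$-bundle is embedded, since $\Phi_{\alpha,\nu}$ and
$\Psi_{\alpha,k}$ are embeddings into disjoint linear subspaces. So
$Y_{\alpha,\nu}\cong\mathbb P(N_{\alpha,\nu}\oplus\ocal)$ is irreducible of
dimension $n$. The bubbles involve different sets of coordinates, so they are
distinct, and none lies in $\CP^{n_k-1}\supset Y_0$.
\end{proof}

This completes the proof of the main theorem. The rest of the article proves
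the additional statements.

\subsection*{Multiplicities}
Put $H=kL$ and $H_i=kL-D^i$. The bubble attached to $X_{0,i}$ along $D_\alpha$
has degree $\sum_{\nu=0}^{n-1}H^\nu H_i^{n-1-\nu}\cdot D_\alpha$. As
$D^i=H-H_i$, the bubbles attached to $X_{0,i}$ have total degree
$(H^n-H_i^n)\cdot X_{0,i}$, while $\Phi_{0,k}(X_{0,i})$ has degree
$H_i^n\cdot X_{0,i}$. So $\deg Y=H^n\cdot X_0=H^n\cdot X_t$. Every limit point
of the cycles $\Phi_{t_u,k}(X_{t_u})$ in the compact Chow variety has this
degree and has support $Y$. It is therefore the reduced cycle $Y$, as claimed
in Remark~\ref{rem}.

\subsection*{The collapsing part}
To remove the subsequence, we compare $\omega_t^n$ near $D_\alpha$ with the
volume form of the product of $(D_\alpha,\omega_\alpha)$ and a hyperbolic
annulus. For curves this model is classical \cite{Wolpert}. Related results
are due to Zhang for zero-dimensional strata \cite[Theorem 2.4]{Zhang} and to
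Schumacher for $\omega_0$ \cite{Sch}.

\begin{proof}[Proof of Theorem~\ref{thm-2}]
(1) We compute $\lim_{t\to0}G_{\alpha,t}$. Identify $L|_{D_\alpha}$ with
$K_{D_\alpha}$ by
$dz_0\wedge\dots\wedge dz_n\mapsto dz_2\wedge\dots\wedge dz_n$. This does not
depend on the patch, because $z_0z_1=t$. Multiply $V$ by a smooth positive
function so that it induces the volume form $\omega_\alpha^{n-1}$ on
$D_\alpha$, and keep $\tau$ unchanged. Formulas \eqref{e-inner} and
\eqref{e-mu} and Proposition~\ref{prop-vol}(a) remain valid. The form
$\ii\ddbar\log V$ need no longer be positive, but it restricts to
$\omega_\alpha$ on $D_\alpha$.

Let $W$ be a small compact neighborhood of $D_\alpha$. With $a_j$ as in the
proof of Proposition~\ref{prop-vol}, put $x=a_j/\ell$, so that
$x=\sigma_1/\ell+O(1/\ell)$ in a patch. The function
$g(x)=\log(2\pi^2/\sin^2\pi x)$ on $(0,1)$ is positive, tends to $\infty$ at
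both ends, and satisfies $g''=e^g$. For $0<r,\delta<1/2$ we apply
Lemma~\ref{lem-max} with
\[
Z=Z_{t,r}=X_t\cap W\cap\{r\le x\le1-r\},\qquad
\Omega=n\ell^{-2}e^{g(x)}V_t,\qquad b=\delta g(x).
\]
On $Z$ we have $|z_0|+|z_1|=O(|t|^r)$. So for small $t$ the set $Z$ avoids
$\partial W$, and $b=\delta g(r)$ on $\partial Z$. Measure forms on $Z$ in the
coframe $\zeta=-dz_1/(\ell z_1),dz_2,\dots,dz_n$. As $t\to0$ with $r$ fixed,
$dz_0$, $dz_1$, $\partial x-\zeta$ and $\ddbar x$ are all $o(1)$. Pulling back
$\omega_\alpha$ by $z\mapsto z'$, we get
\begin{align*}
\eta_\pm&=\omega_\alpha+(1\pm\delta)e^{g(x)}\ii\zeta\wedge\bar\zeta+o(1),\\
V_t&=(1+o(1))\,\ell^2\,\ii\zeta\wedge\bar\zeta\wedge\omega_\alpha^{n-1}.
\end{align*}
So $\eta_\pm>0$ and $\eta_\pm^n/\Omega\to1\pm\delta$, and we can take
$\gamma=2\delta$. Moreover $\tau=\ell\min(x,1-x)+O(1)$. By
Proposition~\ref{prop-vol}(a) there is thus a constant $C$, independent of
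$r$, such that $|w|\le C$ on $Z$ for $|t|<t(r)$. Whenever $r$ is so small that
$\delta g(r)\ge C$, the lemma gives $|w|\le\delta(2+g(x))$ on $Z$ for small
$t$. As $\delta$ is arbitrary, $w\to0$ uniformly on $Z_{t,r}$ for every fixed
$r$. Hence on $Z_{t,r}$
\[
\epsilon^2\mu_t=(1+o(1))\,\big(ne^{g(\sigma_1/\ell)}\big)^{1-k}\,
\frac{d\sigma_1}{\ell}\,d\theta\;\omega_\alpha^{n-1}.
\]
By \eqref{e-mu}, the rest of $X_t$ contributes $O(r^{2k-1})+o(1)$ to
$G_{\alpha,t}$; here we use that $e_\alpha$ vanishes on $D\setminus D_\alpha$.
Let $t\to0$ and then $r\to0$. For members $f,f'$ of $e_\alpha$ we obtain
\[
\epsilon^2\langle f,f'\rangle_t\to
\kappa\int_{D_\alpha}(f,f')_h\,\omega_\alpha^{n-1},
\qquad \kappa=2\pi\int_0^1\big(ne^{g(x)}\big)^{1-k}dx .
\]
The integral over $D_\alpha$ is the Bergman inner product of
$(D_\alpha,\omega_\alpha)$. Choose $e_\alpha|_{D_\alpha}$ to be
$\kappa^{-1/2}$ times the orthonormal basis defining $\Psi_{\alpha,k}$. Then
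$G_{\alpha,t}\to I$, and the proof of Theorem~\ref{thm-main} needs no
subsequence.

(2) By Proposition~\ref{prop-gram},
$\rho_{t,k}\asymp(V_t/\omega_t^n)^k(|s|_h^2+\epsilon^2|e|_h^2)$. The last
factor is comparable to $1$ away from $D$. Near a point of $D$ it is comparable
to $|z_0|^2+|z_1|^2+\epsilon^2$, because the three vectors in \eqref{e-F} are
independent. So by Proposition~\ref{prop-vol}(a),
\[
\rho_{t,k}\asymp\tau^{2k}e^{-\tau}+\tau^{2k}\ell^{1-2k}\quad\text{on }X_t .
\]
On $X_t$ we have $1\le\tau\le\ell/2+C$, and $\tau$ takes every value in
$[C,\ell/2-C]$. This gives the maximum. The two terms are equal at
$\tau_*=(2k-1)\log\ell$. For small $t$, the first is at least this common
value on $[1,\tau_*]$, and the second is at least this value on
$[\tau_*,\infty)$. This gives the minimum.
\end{proof}

\end{document}
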